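\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[text={6.3in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Necessary and sufficient conditions for blow-up]{Necessary and sufficient conditions for blow-up\\ in reaction-diffusion equations\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillo, Meglioli and Punzo proved that all positive solutions of $u_t=\Delta u+f(u)$ on a stochastically complete manifold $M$ blow up if $f$ has a convex minorant whose reciprocal is integrable at infinity and whose slope at the origin exceeds the bottom $\lambda_1(M)$ of the spectrum. We find the optimal form of this theorem. Let $\alpha>0$ and $f(0)=0$. All positive solutions blow up on every manifold with $\lambda_1(M)<\alpha$ if and only if $f(s)\ge\alpha s$ and $\int^\infty ds/f<\infty$; no convexity or monotonicity is needed. If the Ricci curvature is bounded below, $\lambda_1(M)$ can be replaced by the exact threshold $\lambda_*(M)\le\lambda_1(M)$, the decay rate of the heat flow in the supremum norm. On arbitrary manifolds this can be done if and only if the integral condition holds for the largest nondecreasing minorant of $f$. We also compute $\lambda_*$ on geometrically finite hyperbolic manifolds, where it depends on the Assouad dimension of the limit set in the same way as $\lambda_1$ depends on the Hausdorff dimension.
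\end{abstract}

\maketitle

\section{Introduction}

This paper is about finite time blow-up of nonnegative solutions to
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u+f(u)&\text{in } M\times(0,T),\\
u=u_0\ge0&\text{in } M\times\{0\}.
\end{cases}
\end{equation}
Throughout, $M$ is a connected Riemannian manifold without boundary, of dimension $N\ge2$, the function $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz, and $u_0\in C(M)\cap L^\infty(M)$. Completeness of $M$ is assumed only where stated.

For $M=\mathbb R^N$ and $f(u)=u^p$, Fujita \cite{F} discovered that all nontrivial solutions blow up when $1<p<1+2/N$, while small ones are global when $p>1+2/N$. On the hyperbolic space $\mathbb H^N$ small solutions are global for every $p>1$, see \cite{BPT}. Grillo, Meglioli and Punzo \cite{GMP} found a dichotomy of another kind on complete, noncompact, stochastically complete manifolds for which the bottom $\lambda_1(M)$ of the $L^2$ spectrum of $-\Delta$ is positive:
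\begin{enumerate}[a)]
\item all nontrivial solutions blow up if $f\ge h$, where $h$ is convex and increasing, $h(0)=0$, $1/h$ is integrable at infinity and $h'(0)>\lambda_1(M)$;
\item small solutions are global if $f$ is increasing, $f(s)\le\lambda_1(M)s$ near $0$ and $M$ satisfies a Faber--Krahn inequality.
\end{enumerate}

Since then, stochastic completeness has been removed from a). Lenz, Schmidt and Zimmermann \cite{LSZ} proved a blow-up criterion for general sub-Markovian semigroups. Castillo, Freire and Loayza \cite{CFL} and Meglioli and Punzo \cite{MP} gave criteria for both blow-up and global existence, which allow time-dependent coefficients. These results are expressed through the linear evolution $e^{t\Delta}u_0$, as in the earlier work of Weissler \cite{W} and Meier \cite{Me}. All these blow-up criteria rest on Jensen's inequality and require a convex nonlinearity or minorant.

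\medskip
Our aim is to determine exactly for which $f$, and above which threshold, the conclusion of a) holds. Its hypotheses imply, with $\alpha=h'(0)$, that
\begin{equation}\label{L}
f(s)\ge\alpha s\quad\text{for all } s\ge0,
\end{equation}
and they imply Osgood's condition
\begin{equation}\label{O}
\int^{\infty}\frac{ds}{f(s)}<\infty .
\end{equation}
Condition \eqref{O} is necessary for blow-up. By itself it is not sufficient, even for large data: Fila, Ninomiya and V\'azquez \cite{FNV} constructed a positive $f$ satisfying \eqref{O} for which all solutions of the Dirichlet problem in bounded Euclidean domains are global and bounded (see also \cite{BF}). We shall also meet the stronger condition
\begin{equation}\label{Ostar}
\int^{\infty}\frac{ds}{f_*(s)}<\infty,\qquad\text{where } f_*(s):=\inf_{z\ge s}f(z),
\end{equation}
and the number
\begin{equation}\label{lstar}
\lambda_*(M):=-\limsup_{t\to\infty}\frac1t\log\|e^{t\Delta}\varphi\|_\infty\in[0,\lambda_1(M)].
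\end{equation}
Here and below $\varphi$ is any nonnegative, nontrivial function in $C_c^\infty(M)$. This definition is an exponential counterpart of the decay exponent used in \cite{Me}. For $\alpha>0$ and $f(0)=0$, we prove that all nontrivial solutions blow up
\begin{itemize}
\item on every manifold with $\lambda_1(M)<\alpha$, \emph{if and only if} \eqref{L} and \eqref{O} hold;
\item on every complete manifold with Ricci curvature bounded below and $\lambda_*(M)<\alpha$, \emph{if and only if} \eqref{L} and \eqref{O} hold;
\item on every manifold with $\lambda_*(M)<\alpha$, \emph{if and only if} \eqref{L} and \eqref{Ostar} hold.
\end{itemize}
On no manifold can the threshold $\lambda_*(M)$ be lowered. For convex $f$, the sufficiency statements can be deduced from the criteria of \cite{LSZ,MP}. What we add is the treatment of arbitrary $f$, the converse statements and the computation of the threshold.

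Under the assumptions of b) one has $\lambda_*=\lambda_1$, but in general the two numbers differ, even in constant curvature. For example, on $\mathbb R\times\mathbb T^{N-1}$ with the hyperbolic metric $d\rho^2+e^{-2\rho}d\vartheta^2$, the Laplacian acts on functions of $\rho$ as $\partial_\rho^2-(N-1)\partial_\rho$. Thus $\|e^{t\Delta}\varphi\|_\infty$ decays like $t^{-1/2}$ and $\lambda_*=0$, whereas $\lambda_1=(N-1)^2/4$. We shall bound the gap in terms of the rate at which unit balls collapse, and compute it on geometrically finite hyperbolic manifolds.

\medskip
The main difficulty is that \eqref{L} and \eqref{O} allow $f(s)$ to return to $\alpha s$ at very closely spaced levels, at each of which diffusion may hold back the maximum of the solution. We construct a subsolution by prescribing the \emph{time} at which it reaches each level. It follows the ordinary differential equation up to a universal factor in time, on a ball whose radius depends only logarithmically on the minimum of $f$. For the converse statements we modify the hyperbolic metric inside disjoint balls, in such a way that a stationary supersolution stays close to the levels at which $f$ is small.

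\medskip
Section \ref{prel} recalls the facts we need on the heat semigroup and on solutions, and Section \ref{stat} contains the statements. Blow-up is proved in Section \ref{blow}. Global solutions are constructed in Section \ref{glob}, where the necessity of our conditions is established. Section \ref{value} deals with the value of $\lambda_*$.

\section{Preliminaries}\label{prel}

\subsection{The heat semigroup and the threshold}
We write $\mu$ for the Riemannian measure and $e^{t\Delta}$ for the minimal heat semigroup, see \cite{G}. It has a positive kernel and is contractive on $L^\infty(M)$. By minimality, if $z\ge0$ and $g\ge0$ are continuous and $z_t-\Delta z\ge g$ weakly, then
\begin{equation}\label{min}
z(t)\ge e^{t\Delta}z(0)+\int_0^te^{(t-s)\Delta}g(s)\,ds .
\end{equation}
If $M$ is complete with Ricci curvature bounded below, the Li--Yau inequality \cite{LY} gives $C>0$ such that
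\begin{equation}\label{harnack}
e^{t\Delta}\varphi(x)\le C\,e^{(t+1)\Delta}\varphi(y)\quad\text{whenever } t\ge1,\ d(x,y)\le1 .
\end{equation}

Any two choices $\varphi_1,\varphi_2$ of $\varphi$ satisfy $\varphi_1\le Ce^{\Delta}\varphi_2$, whence $\|e^{t\Delta}\varphi_1\|_\infty\le C\|e^{t\Delta}\varphi_2\|_\infty$. So neither \eqref{lstar} nor the condition
\begin{equation}\label{U}
\sup_{t>0}\,e^{\alpha t}\|e^{t\Delta}\varphi\|_\infty=\infty
\end{equation}
depends on $\varphi$. Note that \eqref{U} holds for $\alpha>\lambda_*(M)$ and fails for $\alpha<\lambda_*(M)$. The inequality $\lambda_*(M)\le\lambda_1(M)$ follows by comparison with the first Dirichlet eigenfunctions of smooth relatively compact domains $\Omega$, since $\lambda_1(M)=\inf_\Omega\lambda_1(\Omega)$.

\begin{lemma}\label{resolvent}
Let $W_\lambda:=\int_0^\infty e^{\lambda t}e^{t\Delta}\varphi\,dt$. If $\lambda<\lambda_*(M)$, then $W_\lambda$ is a smooth, positive, bounded solution of $-\Delta W=\lambda W+\varphi$. Conversely, if $W_\lambda$ is bounded, then $\lambda\le\lambda_*(M)$.
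\end{lemma}

\begin{proof}
The first claim follows from \eqref{lstar} and elliptic regularity. For the second, we have $\varphi\le CW_\lambda$, so that $e^{t\Delta}\varphi\le Ce^{t\Delta}W_\lambda\le Ce^{-\lambda t}W_\lambda$.
\end{proof}

\subsection{Solutions and comparison}
Solutions of \eqref{P} are nonnegative, classical, and bounded in $M\times[0,T']$ for each $T'<T$. They are \emph{global} if $T=\infty$ and \emph{nontrivial} if $u_0\not\equiv0$. Solving Dirichlet problems on an exhaustion of $M$ produces the minimal solution, which lies below every nonnegative supersolution. By comparison with $y'=f(y)$, it exists for a positive time, and if its maximal existence time is finite then its supremum norm tends to infinity at that time. In this case \eqref{P} has no global solution, and we say that solutions with datum $u_0$ \emph{blow up in finite time}.

Given $o\in M$, set $r=d(\cdot,o)$ and $B_\rho=\{r<\rho\}$. We shall work in balls satisfying, for some $D\ge1$,
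\begin{equation}\label{ball}
B_R\text{ is relatively compact and }\Delta(r^2)\le D\text{ weakly in }B_R .
\end{equation}
This holds at each point for small $R$. If $M$ is complete with Ricci curvature bounded below, Laplacian comparison shows that it holds with $R=1$ and $D$ independent of $o$. If $V$ is nonincreasing, then \eqref{ball} implies, wherever $V$ is $C^2$,
\begin{equation}\label{radial}
\Delta\big(V(r^2)\big)\ge D\,V'(r^2)+4r^2V''(r^2)\quad\text{weakly.}
\end{equation}
Our subsolutions $v$ will be Lipschitz. They are compared with $u$ in the usual way, by testing with $(v-u)_+$ and applying Gronwall's lemma. In particular, the differential inequality for $u$ is needed only on the set $\{u<v\}$.

\section{Statements of the results}\label{stat}

We begin with the sufficient conditions for blow-up.

\begin{theorem}\label{T1}
Let $\alpha>0$ satisfy \eqref{U}, as is the case if $\alpha>\lambda_*(M)$, and let $f$ satisfy \eqref{L}. Assume one of the following:
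\begin{enumerate}[\rm(a)]
\item \eqref{O} holds and $\alpha>\lambda_1(M)$;
\item \eqref{O} holds and $M$ is complete with Ricci curvature bounded below;
\item \eqref{Ostar} holds.
\end{enumerate}
Then all nontrivial solutions of \eqref{P} blow up in finite time.
\end{theorem}

Each of (a) and (c) contains \cite[Theorem 3.1]{GMP}. The supersolution used in \cite[Section 5]{GMP} shows that \eqref{U} is the exact condition on $\alpha$, on every manifold and also when $\alpha=\lambda_*(M)$.

\begin{proposition}\label{T2}
Suppose that \eqref{U} fails and that $f(s)\le\alpha s$ on $[0,\delta]$ for some $\delta>0$. Then \eqref{P} has a global bounded solution whenever $u_0\le\varepsilon\varphi$ with $\varepsilon>0$ small enough.
\end{proposition}

The hypotheses on $f$ in Theorem \ref{T1} are necessary as well. Call $f$ \emph{explosive} on a class of manifolds if, on each manifold of the class, all nontrivial solutions of \eqref{P} blow up in finite time.

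\begin{theorem}\label{T3}
Fix $N\ge2$ and $\alpha>0$, let $f(0)=0$, and consider complete manifolds of dimension $N$.
\begin{enumerate}[\rm(a)]
\item $f$ is explosive on the manifolds with $\lambda_1<\alpha$ if and only if \eqref{L} and \eqref{O} hold.
\item $f$ is explosive on the manifolds with Ricci curvature bounded below and $\lambda_*<\alpha$ if and only if \eqref{L} and \eqref{O} hold.
\item $f$ is explosive on the manifolds with $\lambda_*<\alpha$ if and only if \eqref{L} and \eqref{Ostar} hold.
\end{enumerate}
\end{theorem}

The last result locates the threshold.

\begin{theorem}\label{T4}
\begin{enumerate}[\rm(a)]
\item Let $M$ be complete with Ricci curvature bounded below, and suppose that $\mu(B(x,1))\ge ce^{-\kappa d(x,o)}$ for all $x$, with $c>0$, $\kappa\ge0$. Then
\[
\lambda_1(M)-\kappa^2/4\le\lambda_*(M)\le\lambda_1(M).
\]
\item Let $M=\mathbb H^{n+1}/\Gamma$, where $\Gamma$ is a torsion-free, non-elementary, geometrically finite discrete group of isometries. Let $\delta(\Gamma)$ be its critical exponent and $k(\Gamma)$ the largest rank of a cusp, with $k(\Gamma)=0$ if there are no cusps. Then
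\[
\lambda_*(M)=s_*(n-s_*),\qquad s_*=\max\{n/2,\ \delta(\Gamma),\ k(\Gamma)\}.
\]
\end{enumerate}
\end{theorem}

By the Elstrodt--Patterson--Sullivan theorem \cite{S2}, $\lambda_1(M)$ is given by the formula in (b) with $k(\Gamma)$ omitted. The number $\delta(\Gamma)$ is the Hausdorff dimension of the limit set \cite{S1}, and $\max\{\delta(\Gamma),k(\Gamma)\}$ is its Assouad dimension \cite{Fr}. Thus, on these manifolds, blow-up extends strictly below $\lambda_1(M)$ precisely when $k(\Gamma)>\max\{n/2,\delta(\Gamma)\}$.

\begin{remark}
\begin{itemize}
\item Let $f(s)=\alpha s+s^2\sin^2s$. The integral of $1/f$ over $[j\pi,(j+1)\pi]$ is of order $j^{-3/2}$, so \eqref{O} holds. On the other hand $f(j\pi)=\alpha j\pi$, so no convex or monotone minorant satisfies \eqref{O}. On a complete manifold with Ricci curvature bounded below, all nontrivial solutions blow up if $\alpha>\lambda_*(M)$, and small compactly supported data give global solutions if $\alpha<\lambda_*(M)$. By Theorem \ref{T3}(c), the first assertion is false without the curvature bound.
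\item We make no claim on the borderline case in which $f'(0)=\alpha=\lambda_*(M)$, \eqref{U} fails, and $f(s)>\alpha s$ for arbitrarily small $s$.
\end{itemize}
\end{remark}

\section{Finite time blow-up for all nontrivial data}\label{blow}

\subsection{Two estimates from below}
In this subsection $u$ is a global solution of \eqref{P}, $t_0>0$, and \eqref{ball} holds. The first lemma raises the solution from one level to a higher one, in a time comparable to that taken by $y'=f(y)$. The Lipschitz constant of $f$ plays no role in its statement.

\begin{lemma}\label{lift}
Let $0<a<b$, $\tau>0$ and $J\ge D$ satisfy $35\sqrt{\tau J}\le R$ and
\[
\int_a^{2b}\frac{ds}{f(s)}\le\tau,\qquad f\ge e^{-J}\,\frac b\tau\quad\text{on }[a,2b].
\]
If $u\ge a$ in $B_{35\sqrt{\tau J}}\times[t_0,t_0+4800\tau]$, then $u(\cdot,t)\ge b$ in $B_{\sqrt{\tau J}}$ for some $t\in[t_0,t_0+4800\tau]$.
\end{lemma}

\begin{proof}
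Translate $t_0$ to $0$. Dividing $u$, $a$ and $b$ by $b/\tau$ and rescaling $f$ accordingly, we may assume that $b=\tau$. Let $h=\min\{f,1\}$ on $[a,2b]$, and extend $h$ continuously to $\mathbb R$ by constants. Then $h$ is Lipschitz and $e^{-J}\le h\le1$. The function $\theta(s):=\int_a^sdz/h(z)$ is an increasing bijection of $\mathbb R$, and
\begin{equation}\label{theta}
\theta(a)=0,\qquad\theta(2b)\le3\tau,\qquad\theta(2b)-\theta(b)\ge\tau .
\end{equation}

\emph{Step 1: a regularization of $\theta$.} For $\sigma>0$ and $s\in\mathbb R$ put
\[
\xi=\frac{\theta(z)-\theta(s)}\sigma,\qquad Z(\sigma,s)=\frac1\sigma\int_s^\infty e^{-\xi}\,dz,\qquad\Theta(\sigma,s)=\theta(s)-\sigma\log Z(\sigma,s).
\]
Since $dz=\sigma h(z)\,d\xi$, we have $Z=\int_0^\infty e^{-\xi}h\,d\xi\in[e^{-J},1]$. This bound and differentiation in $s$ give
\begin{equation}\label{ds}
\theta\le\Theta\le\theta+J\sigma,\qquad\sigma Z_s=\frac Z{h(s)}-1,\qquad\Theta_s=\frac1Z .
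\end{equation}
In particular $\Theta$, which is smooth in $\sigma$, is of class $C^2$. Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure $(\sigma Z)^{-1}e^{-\xi}dz$ on $(s,\infty)$. As $\sigma\partial_\sigma\xi=-\xi$, we get
\[
\frac{\sigma Z_\sigma}Z=\langle\xi\rangle-1,\qquad\Theta_\sigma=1-\log Z-\langle\xi\rangle,\qquad\sigma\Theta_{\sigma\sigma}=1-\big(\langle\xi^2\rangle-\langle\xi\rangle^2\big).
\]
Moreover $e^{\langle\xi\rangle/2}\le\langle e^{\xi/2}\rangle\le2/Z$, so that $0\le\langle\xi\rangle\le2-2\log Z$. Since $J\ge1$, it follows that
\begin{equation}\label{dsigma}
\frac{\sigma Z_\sigma}Z\le3J,\qquad|\Theta_\sigma|\le2J,\qquad\sigma\Theta_{\sigma\sigma}\le1 .
\end{equation}

\emph{Step 2: the subsolution.} Set
\[
K=1600,\qquad\kappa=\frac1{KJ^2},\qquad\Phi(\sigma,s)=K\big(\Theta(\sigma,s)+4J\sigma\big).
\]
Then $\Phi_s=K/Z$ and $2KJ\le\Phi_\sigma\le6KJ$. Define $V(\sigma,t)$ by $\Phi(\sigma,V(\sigma,t))=t$, and let
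\[
v(x,t)=V(\kappa r(x)^2,t).
\]
We have $0<V_t=1/\Phi_s\le1/K$ and $0<-V_\sigma=\Phi_\sigma/\Phi_s\le6J$. Hence $v$ extends to a Lipschitz function across $r=0$, and $|\nabla v|\le Cr$. By \eqref{radial} and $J\ge D$, for $r>0$ we have weakly
\[
v_t-\Delta v\le\mathcal R:=V_t-\kappa JV_\sigma-4\kappa\sigma V_{\sigma\sigma}.
\]
Implicit differentiation gives, at $s=V$,
\[
\Phi_s\,\mathcal R=1+\kappa J\Phi_\sigma+4\kappa\sigma\Phi_{\sigma\sigma}-8\kappa\Phi_\sigma\frac{\sigma\Phi_{\sigma s}}{\Phi_s}+4\kappa\Phi_\sigma^2\frac{\sigma\Phi_{ss}}{\Phi_s^2}.
\]
Since $-\Phi_{\sigma s}/\Phi_s=Z_\sigma/Z$, by \eqref{dsigma} the second, third and fourth terms are at most $6$, $4$ and $144$. By \eqref{ds} the last term equals $\beta(1-Z/h)$, where $\beta=4\kappa\Phi_\sigma^2/K\in[16,144]$. Therefore
\[
\Phi_s\,\mathcal R\le299-16\,\frac Zh\le1600\,\frac hZ=\Phi_s\,h,
\]
because $16X+1600/X\ge320$ for $X>0$. Thus $v_t-\Delta v\le h(v)$ weakly for $r>0$. As $|\nabla v|\le Cr$, cutting off test functions near $o$ shows that this holds in the whole of $B_R$.

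\emph{Step 3: comparison.} The first relation in \eqref{ds} yields
\begin{equation}\label{twosided}
K\theta(v)+\frac{4r^2}J\le t\le K\theta(v)+\frac{5r^2}J .
\end{equation}
Let $t_*=K\theta(2b)\le4800\tau$ and $Q=B_{35\sqrt{\tau J}}\times(0,t_*]$. By \eqref{twosided}, $v\le2b$ in $Q$, and $v\le a\le u$ on the parabolic boundary of $Q$, since $4\cdot35^2>4800$. At points of $Q$ where $u<v$ we have $u\in[a,2b]$, hence $u_t-\Delta u\ge h(u)$. So $u\ge v$ in $Q$. Finally, for $t=t_*$ and $r^2\le\tau J$, \eqref{theta} and \eqref{twosided} give $K\theta(v)\ge K\theta(2b)-5\tau\ge K\theta(b)$, that is, $v\ge b$.
\end{proof}

The second lemma recovers the radius lost in the first one.

\begin{lemma}\label{spread}
Let $L=12000$, $b,\tau>0$, $m\ge LD$ and $\rho=\sqrt{\tau m}$, with $L\rho\le R$. If $u(\cdot,t_0)\ge b$ in $B_\rho$, then
\[
u\ge be^{-m/2}\quad\text{in }B_{105\rho}\times[t_0+L\tau,t_0+2L\tau].
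\]
\end{lemma}

\begin{proof}
Translate $t_0$ to $0$. By \eqref{radial}, the function
\[
G=\Big(1+\frac{4t}\tau\Big)^{-D/4}\exp\Big(-\frac{r^2}{\tau+4t}\Big)\le1
\]
is a weak subsolution of the heat equation. We have $G\le e^{-m}$ when $t=0$, $r\ge\rho$, and also when $t\le2L\tau$, $r=L\rho$. Hence $u\ge b(G-e^{-m})$ in $B_{L\rho}\times[0,2L\tau]$. For $r\le105\rho$ and $L\tau\le t\le2L\tau$,
\[
-\log G\le\frac m{4L}\big(\log(1+8L)+105^2\big)\le\frac m4 .
\]
The claim follows, as $e^{-m/4}-e^{-m}\ge e^{-m/2}$ for $m\ge4$.
\end{proof}

\subsection{A local bound for global solutions}
We now apply the two lemmas alternately, along a sequence of levels adapted to $f$.

\begin{proposition}\label{local}
Assume \eqref{L} for some $\alpha>0$, and \eqref{O}. There is $S$, depending only on $f$, $D$ and $R$, such that every global solution satisfies $\inf_{B_R}u(\cdot,t)<S$ for every $t>0$ and every ball as in \eqref{ball}.
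\end{proposition}

\begin{proof}
By \eqref{O}, $g(z):=e^z/f(e^z)$ is integrable on $(0,\infty)$. Put
\[
\eta(w)=\int_0^\infty e^{-|w-z|}g(z)\,dz,\qquad m(w)=-\frac12\log\eta(w).
\]
Then $\eta$ is integrable, $m$ is $\frac12$-Lipschitz, and $m(w)\to\infty$ as $w\to\infty$. Choose $w_0\ge0$ with $m\ge1$ on $[w_0,\infty)$, and define
\[
m_k=m(w_k),\qquad w_{k+1}=w_k+m_k,\qquad b_k=e^{w_k}.
\]
We have $m_k\to\infty$ and
\begin{equation}\label{mk}
\frac{m_k}2\le m_{k+1}\le2m_k,\qquad\int_{b_k}^{b_{k+1}}\frac{ds}{f(s)}=\int_{w_k}^{w_{k+1}}g\le e^{m_k}\eta(w_k)=e^{-m_k}.
\end{equation}
Also $e^{-2m_k}=\eta(w_k)\le e\int_{w_k}^{w_k+1}\eta$, which is summable. Consequently the numbers
\[
\varepsilon_k:=e^{-2m_k}+\int_{b_{k-1}}^{b_{k+2}}\frac{ds}{f(s)}\qquad(k\ge1)
\]
satisfy $\sum\varepsilon_k<\infty$ and $m_k\varepsilon_k\le4m_ke^{-m_k/2}\to0$. Define $\rho_k,\tau_k>0$ by
\[
\rho_k^2=\tau_km_k=\sup_{j\ge k}4^{k-j}m_j\varepsilon_j .
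\]
Then $\rho_k\to0$ and $\rho_{k+1}\le2\rho_k$. By \eqref{mk}, $\varepsilon_k\le\tau_k\le\sum_{j\ge k}2^{k-j}\varepsilon_j$, so $\sum\tau_k<\infty$.

Fix $k_0\ge1$ such that $m_k\ge LD$, $L\rho_k\le R$ and $e^{-4m_k}\le\alpha$ for all $k\ge k_0$. Suppose that, for some $k\ge k_0$ and $t_k>0$,
\begin{equation}\label{ind}
u(\cdot,t_k)\ge b_k\quad\text{in }B_{\rho_k}.
\end{equation}
Lemma \ref{spread} gives $u\ge b_ke^{-m_k/2}\ge b_{k-1}$ in $B_{105\rho_k}\times[t_k+L\tau_k,t_k+2L\tau_k]$. We apply Lemma \ref{lift} from the time $t_k+L\tau_k$, with
\[
a=b_{k-1},\qquad b=b_{k+1},\qquad\tau=\tau_k,\qquad J=9m_k,
\]
so that $\sqrt{\tau J}=3\rho_k$. Its integral hypothesis holds because $2b_{k+1}\le b_{k+2}$. Its pointwise hypothesis holds because, for $s\ge b_{k-1}$,
\[
\tau_kf(s)\ge e^{-2m_k}\alpha b_{k-1}\ge\alpha e^{-5m_k}b_{k+1}\ge e^{-J}b_{k+1}.
\]
Since $3\rho_k\ge\rho_{k+1}$, we obtain \eqref{ind} for $k+1$, with $t_k<t_{k+1}\le t_k+2L\tau_k$.

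Let $S=b_{k_0}$. If $u(\cdot,t)\ge S$ in $B_R$, then by induction $u(o,t_k)\ge b_k\to\infty$ along a bounded sequence of times. This is impossible for a global solution.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\begin{proof}
Suppose that $u$ is global and nontrivial, and choose $\varphi\le u_0$. By \eqref{L} and \eqref{min}, applied to $e^{-\alpha t}u$,
\begin{equation}\label{linear}
u(t)\ge e^{\alpha t}e^{t\Delta}\varphi>0\quad\text{for } t>0.
\end{equation}

(a) Take a smooth relatively compact domain $\Omega$ with $\lambda_1(\Omega)<\alpha$, and let $\phi>0$ be its first Dirichlet eigenfunction. By comparison, $u\ge ce^{(\alpha-\lambda_1(\Omega))t}\phi$ in $\Omega\times[1,\infty)$ for some $c>0$. So $u\to\infty$ uniformly on a small ball satisfying \eqref{ball}, which contradicts Proposition \ref{local}.

(b) By \eqref{U} there are $x_j\in M$ and $t_j\ge1$ with $e^{\alpha t_j}e^{t_j\Delta}\varphi(x_j)\to\infty$. By \eqref{harnack} and \eqref{linear}, $\inf_{B(x_j,1)}u(\cdot,t_j+1)\to\infty$. These balls satisfy \eqref{ball} with the same $D$, so Proposition \ref{local} is again contradicted.

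(c) Here we use a concave change of unknown, a classical device (compare \cite{BCMR}). The function $f_*$ is continuous and nondecreasing, and $f_*(s)\ge\alpha s$. For $\ell>0$ the function
\[
\Psi(s)=\int_0^s\frac{dz}{f_*(\max\{z,\ell\})}
\]
is concave and $C^1$, and $0\le\Psi\le\omega(\ell):=2\int_{\ell/2}^\infty dz/f_*(z)$. By concavity, weakly,
\begin{equation}\label{psi}
(\partial_t-\Delta)\Psi(u)\ge\Psi'(u)f(u)\ge\mathbf 1_{\{u\ge\ell\}} .
\end{equation}
Let $a_j=e^{\alpha j}\|e^{j\Delta}\varphi\|_\infty$ for $j\in\mathbb N$. As $\|e^{t\Delta}\varphi\|_\infty$ is nonincreasing, $a_{j+1}\le e^\alpha a_j$, and the sequence is unbounded by \eqref{U}. Hence there are indices $j$ with $a_{j+1}\ge a_j$ and $a_j$ arbitrarily large. For such a $j$ and $t\ge j$, put $w(t)=e^{t\Delta}\varphi/\|e^{j\Delta}\varphi\|_\infty$. Then
\[
0\le w\le1,\qquad u\ge a_jw,\qquad\|w(j+1)\|_\infty\ge e^{-\alpha}.
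\]
The first two relations imply $\mathbf 1_{\{u\ge\ell\}}\ge w-\ell/a_j$. By \eqref{psi}, the nonnegative function $z=\Psi(u)+(t-j)\ell/a_j$ satisfies $z_t-\Delta z\ge w$ for $t>j$. Now \eqref{min} gives $z(j+1)\ge w(j+1)$, and so
\[
e^{-\alpha}\le\omega(\ell)+\ell/a_j .
\]
Letting first $a_j\to\infty$ and then $\ell\to\infty$, we contradict \eqref{Ostar}.
\end{proof}

\section{Global existence}\label{glob}

\begin{proof}[Proof of Proposition \ref{T2}]
For small $\varepsilon$ the function $\bar u=\varepsilon e^{\alpha t}e^{t\Delta}\varphi$ takes values in $[0,\delta]$. Hence $\bar u_t-\Delta\bar u=\alpha\bar u\ge f(\bar u)$, and the minimal solution stays below $\bar u$.
\end{proof}

\subsection{Modifying the hyperbolic metric in a ball}\label{caps}
Let $f(0)=0$, and fix $C_0>0$ with $f(s)\le C_0s$ on $[0,1]$. Put $\gamma=\sqrt{2C_0}$. Let $\mathbb H$ be the $N$-dimensional hyperbolic space, scaled so that the distance $r$ from a point satisfies $\Delta r\ge2\gamma$. Then
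\begin{equation}\label{exp}
-\Delta e^{-\gamma r}\ge2C_0e^{-\gamma r}\quad\text{for } r>0.
\end{equation}

A rotationally symmetric metric with radial coordinate $y$ can be written uniquely as
\begin{equation}\label{metric}
\frac{\nu(y)}{q(y)}\,dy^2+\big(\nu(y)q(y)\big)^{\frac1{N-1}}g_{\mathbb S^{N-1}},\qquad\nu,q>0 .
\end{equation}
Its volume element is $\nu\,dy\,d\vartheta$, and $\Delta v=(qv')'/\nu$ for $v=v(y)$. In particular $F:=-\Delta y=-q'/\nu$.

Fix $\varepsilon\in(0,1)$, and use $y=\varepsilon e^{-\gamma r}$ as radial coordinate on the annulus $\{1\le r\le2\}\subset\mathbb H$. There $F(y)>f(y)$ by \eqref{exp}, and so $q'<0$. Given $A>\varepsilon$, extend $q$ and $F$ smoothly to $[\varepsilon e^{-2\gamma},A)$ in any way such that
\[
q>0,\qquad q'<0,\qquad F>f,
\]
and such that, for some $\beta>0$ and all $y$ close to $A$,
\[
F=2N\beta,\qquad q=2\beta\Big(\frac{A-y}\beta\Big)^{N/2}.
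\]
Setting $\nu=-q'/F$ extends the metric \eqref{metric}. Under the substitution $y=A-\beta\varrho^2$, it becomes $d\varrho^2+\varrho^2g_{\mathbb S^{N-1}}$ near $y=A$. Adding one point therefore yields a smooth compact Riemannian ball $\mathcal C$, which can be put in place of $\{r\le2\}$ without altering the metric on $\{r\ge1\}$. We call $\mathcal C$ a \emph{cap with parameter $\varepsilon$}. The function $y$ is smooth on it, and
\begin{equation}\label{capsuper}
-\Delta y\ge f(y)\quad\text{in }\mathcal C .
\end{equation}

\begin{lemma}\label{caplemma}
\begin{enumerate}[\rm(i)]
\item If \eqref{L} fails, there is a cap whose first Dirichlet eigenvalue is less than $\alpha$.
\item Suppose that \eqref{L} holds and \eqref{Ostar} fails. For every $\varepsilon\in(0,1)$ there are caps with parameter $\varepsilon$ for which the solution of $-\Delta H=1$ in $\mathcal C$, $H=0$ on $\partial\mathcal C$, has arbitrarily large maximum.
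\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f(\bar s)<F_0<\alpha\bar s$. Choose $A>\bar s$ close to $\bar s$, and $\varepsilon<\min\{1,\bar s\}$ small, so that $f<F_0$ on $[\bar s,A]$ and $(1+\varepsilon)AF_0<\alpha(\bar s-\varepsilon)^2$. Take $F=F_0$ on $[\bar s,A)$, and take $q$ with $q(\varepsilon)\le(1+\varepsilon)q(\bar s)$. The Rayleigh quotient of $(y-\varepsilon)_+$ is
\[
\frac{\int_\varepsilon^Aq\,dy}{\int_\varepsilon^A(y-\varepsilon)^2\nu\,dy}\le\frac{Aq(\varepsilon)}{(\bar s-\varepsilon)^2q(\bar s)/F_0}<\alpha .
\]

(ii) Let $s_0=1$, and let $s_i$ be a minimum point of $f$ on $[s_{i-1}+1,\infty)$, which exists by \eqref{L}. Then $f_*\ge f(s_i)$ on $[s_{i-1}+1,s_i+1]$. Since \eqref{Ostar} fails,
\begin{equation}\label{series}
\sum_{i\ge1}\frac{s_i-s_{i-1}}{f(s_i)}=\infty .
\end{equation}
Choose $s_i'\in(s_i,s_i+\frac12)$ with $f\le2f(s_i)$ on $[s_i,s_i']$. Given $l\in\mathbb N$, take $A=s_l+2$, take $F\le2f$ on $[1,s_l+1]$, and take $q$ with
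\[
q(s_{i-1}')=2q(s_i)=4q(s_i')\qquad(1\le i\le l).
\]
The function $H$ is radial, and for $y\in[s_{i-1}',s_i]$, $1\le i\le l$,
\[
H'(y)=\frac1{q(y)}\int_y^A\frac{-q'}F\,dz\ge\frac1{2q(s_i)}\cdot\frac{q(s_i)-q(s_i')}{4f(s_i)}=\frac1{16f(s_i)} .
\]
Since $H'>0$ everywhere and $s_i-s_{i-1}'\ge(s_i-s_{i-1})/2$, it follows from \eqref{series} that $\max H\to\infty$ as $l\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\begin{proof}
The conditions are sufficient by Theorem \ref{T1}. For necessity we distinguish three cases.

\emph{Case 1: \eqref{L} fails.} Insert in $\mathbb H$ the cap of Lemma \ref{caplemma}(i). The resulting manifold is complete, has bounded curvature, and satisfies $\lambda_*\le\lambda_1<\alpha$. So it belongs to all three classes. The function equal to $y$ in the cap and to $\varepsilon e^{-\gamma r}$ outside is a positive, bounded, stationary supersolution, by \eqref{exp} and \eqref{capsuper}. All data below it give global solutions.

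\emph{Case 2: \eqref{L} holds and \eqref{O} fails.} The solutions of $y'=f(y)$ are global. Hence \eqref{P} has global solutions for all data on every manifold, in particular on $\mathbb R^N$, which belongs to all three classes.

\emph{Case 3: \eqref{L} holds and \eqref{Ostar} fails.} We construct a complete manifold with $\lambda_*=0$ that carries nontrivial global solutions.

Place points $z_1,z_2,\dots$ along a geodesic of $\mathbb H$ with equal spacing $d>6$, and let $r_j$ be the distance from $z_j$. By \eqref{exp}, the function $U_0=\sum_j2^{-j}e^{-\gamma r_j}\le1$ satisfies $-\Delta U_0\ge2C_0U_0$ away from these points. On $\{r_j\le3\}$ write $U_0=2^{-j}(e^{-\gamma r_j}+e_j)$. There
\[
\|e_j\|_{C^2}\le C\sum_{i\ne j}2^{|i-j|}e^{-\gamma d|i-j|},
\]
which tends to $0$ as $d\to\infty$, uniformly in $j$. Replace each $e_j$ by $\chi(r_j)e_j$, where $0\le\chi\le1$ is a fixed smooth function, equal to $0$ on $[0,2]$ and to $1$ near $3$. For large $d$ we obtain a smooth function $U$ on the connected open set $E=\bigcap_j\{r_j>1\}$ such that
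\[
0<U\le1,\qquad-\Delta U\ge C_0U\ge f(U),\qquad U=2^{-j}e^{-\gamma r_j}\ \text{ on }\{1<r_j\le2\}.
\]
Take $\varphi$ supported in $E$. With $\Delta_E$ the Dirichlet Laplacian of $E$, let $c_j>0$ be the minimum of $\int_0^1e^{t\Delta_E}\varphi\,dt$ over $\{r_j=2\}$.

By Lemma \ref{caplemma}(ii) we can replace each ball $\{r_j\le2\}$ by a cap $\mathcal C_j$ with parameter $2^{-j}$ whose function $H_j$ satisfies $\max H_j\ge j/c_j$. The resulting manifold $M$ contains $E$. It is complete, because a path of finite length crosses only finitely many of the annuli $\{1<r_j<2\}$. Setting $U=y$ in each cap extends $U$ to a smooth positive function on $M$ with $-\Delta U\ge f(U)$.

Suppose that $\lambda_*(M)>0$, and take $0<\lambda<\lambda_*(M)$. The function $W_\lambda$ of Lemma \ref{resolvent} is bounded and superharmonic, and $W_\lambda\ge c_j$ on $\partial\mathcal C_j$ by domain monotonicity of the heat semigroup. So in $\mathcal C_j$ we have $W_\lambda\ge c_j$, hence $-\Delta W_\lambda\ge\lambda c_j$, hence $W_\lambda\ge\lambda c_jH_j$. This gives $\sup W_\lambda\ge\lambda j$ for every $j$, which is absurd. Therefore $\lambda_*(M)=0$.

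Finally, let $u_0\le U$ be nontrivial and compactly supported, and let $u$ be the minimal solution, so that $u\le U$. Suppose that its maximal existence time $T$ is finite. For all but finitely many $j$ we have $u_0=0$ in $\mathcal C_j$ and $2^{-j}e^{C_0T}\le1$. Since $u\le U\le2^{-j}$ on $\partial\mathcal C_j$, comparison gives $u\le2^{-j}e^{C_0t}\le1$ in $\mathcal C_j\times[0,T)$ for these $j$. On the rest of $M$ the function $U$ is bounded. Thus $u$ is bounded in $M\times[0,T)$, a contradiction. Hence $u$ is global.
\end{proof}

\section{On the value of the threshold}\label{value}

\begin{proof}[Proof of Theorem \ref{T4}(a)]
We use Davies' exponential weights \cite{D}. Let $v=e^{t\Delta}\varphi$ and $\psi=\frac\kappa2\min\{r,j\}$. Then
\[
\frac12\frac d{dt}\|e^\psi v\|_2^2=-\|\nabla(e^\psi v)\|_2^2+\big\||\nabla\psi|e^\psi v\big\|_2^2\le\Big(\frac{\kappa^2}4-\lambda_1(M)\Big)\|e^\psi v\|_2^2 .
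\]
Letting $j\to\infty$, we find $\|e^{\kappa r/2}v(t)\|_2\le Ce^{(\kappa^2/4-\lambda_1(M))t}$. By \eqref{harnack} and the volume bound, for all $x\in M$ and $t\ge1$,
\[
v(x,t)^2\le\frac C{\mu(B(x,1))}\int_{B(x,1)}v(\cdot,t+1)^2\,d\mu\le C'\|e^{\kappa r/2}v(t+1)\|_2^2 .
\]
The claim follows from \eqref{lstar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
We use the following standard description of geometrically finite groups, see \cite{B}. Let $\mathcal K\subset\mathbb H^{n+1}$ be the convex hull of the limit set. There is a $\Gamma$-invariant family of disjoint open horoballs, centered at the parabolic fixed points and finite modulo $\Gamma$, whose complement in $\mathcal K$ is compact modulo $\Gamma$. Suppose that one of them, of rank $k$, is written as $\{y>1\}$ in the upper half-space $\{(z,y):z\in\mathbb R^n,\ y>0\}$. Then its stabilizer $\Gamma_\infty$ acts cocompactly, by Euclidean isometries, on a $k$-dimensional affine subspace of $\mathbb R^n$, and $\mathcal K\subset X\times(0,\infty)$ for a closed tubular neighborhood $X$ of finite radius of that subspace. Fix $o\in\mathcal K$ outside the horoballs.

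Let $s>n/2$ and $\lambda=s(n-s)$. The kernel of $(-\Delta-\lambda)^{-1}$ on $\mathbb H^{n+1}$ is positive, locally integrable, and comparable to $e^{-sd}$ at distances $d\ge1$. Take $\varphi$ supported in a small ball around the image of $o$. Summing over $\Gamma$, we see that the lift of $W_\lambda$ is comparable to
\[
Q_s(x):=\sum_{p\in\Gamma o}e^{-s\,d(x,p)} .
\]
We claim that $Q_s$ is bounded if $s>\max\{\delta(\Gamma),k(\Gamma)\}$, and is not bounded if $s<\max\{\delta(\Gamma),k(\Gamma)\}$. By Lemma \ref{resolvent} and $\lambda_*(M)\le\lambda_1(M)\le n^2/4$, this proves the formula.

In the above coordinates the orbit points $p=(z_p,y_p)$ satisfy $z_p\in X$ and $y_p\le1$. So, for $x=(z,y)$ with $y\ge1$,
\begin{equation}\label{dist}
e^{-d(x,p)}\asymp\frac{y\,y_p}{y^2+|z-z_p|^2}.
\end{equation}

If $s<\delta(\Gamma)$, then $Q_s\equiv\infty$ by the definition of $\delta(\Gamma)$. If $s<k$ for some cusp, observe that for large $y$ the orbit $\Gamma_\infty o$ has at least $cy^k$ points with $|z_p-z_o|\le y$, all at height $y_o$. By \eqref{dist}, $Q_s(z_o,y)\ge c'y^{k-s}\to\infty$.

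Now let $s>\max\{\delta(\Gamma),k(\Gamma)\}$. Then $Q_s$ is finite, continuous and $\Gamma$-invariant. The nearest point projection onto $\mathcal K$ does not increase the distance to points of $\Gamma o$, so it suffices to bound $Q_s$ on $\mathcal K$. By compactness, it suffices to do so on the part of $\mathcal K$ inside one horoball. As $X\times\{1\}$ is compact modulo $\Gamma_\infty$, $Q_s$ is bounded there, and \eqref{dist} gives $\sum_{|z_p-z|\le1}y_p^s\le C$ for all $z\in X$. For $t\ge1$, a ball of radius $t$ in $X$ is covered by $Ct^k$ unit balls centered in $X$. Hence $\sum_{|z_p-z|\le t}y_p^s\le Ct^k$. A dyadic decomposition in \eqref{dist} now yields, for $z\in X$ and $y\ge1$,
\[
Q_s(z,y)\le Cy^s\sum_{i\ge0}(2^iy)^{k-2s}\le C'y^{k-s}\le C' .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPT} C. Bandle, M. A. Pozio, A. Tesei, \emph{The Fujita exponent for the Cauchy problem in the hyperbolic space}, J. Differential Equations 251 (2011), 2143--2163.

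\bibitem{B} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993), 245--317.

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, \emph{Blow up for $u_t-\Delta u=g(u)$ revisited}, Adv. Differential Equations 1 (1996), 73--90.

\bibitem{BF} O. Bud\'a\v c, M. Fila, \emph{Stabilizing effect of diffusion and Dirichlet boundary conditions}, J. Math. Sci. Univ. Tokyo 17 (2010), 303--312.

\bibitem{CFL} R. Castillo, R. Freire, M. Loayza, \emph{Global and nonglobal solutions for an abstract semilinear heat equation}, arXiv:2610.04550.

\bibitem{D} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{FNV} M. Fila, H. Ninomiya, J. L. V\'azquez, \emph{Dirichlet boundary conditions can prevent blow-up in reaction-diffusion equations and systems}, Discrete Contin. Dyn. Syst. 14 (2006), 63--74.

\bibitem{Fr} J. M. Fraser, \emph{Regularity of Kleinian limit sets and Patterson--Sullivan measures}, Trans. Amer. Math. Soc. 372 (2019), 4977--5009.

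\bibitem{F} H. Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.

\bibitem{G} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, AMS/IP Studies in Advanced Mathematics 47, 2009.

\bibitem{GMP} G. Grillo, G. Meglioli, F. Punzo, \emph{Blow-up versus global existence of solutions for reaction-diffusion equations on classes of Riemannian manifolds}, Ann. Mat. Pura Appl. 202 (2023), 1255--1270; arXiv:2112.00125.

\bibitem{LSZ} D. Lenz, M. Schmidt, I. Zimmermann, \emph{Blow-up of nonnegative solutions of an abstract semilinear heat equation with convex source}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{MP} G. Meglioli, F. Punzo, \emph{Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces}, arXiv:2610.01588.

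\bibitem{Me} P. Meier, \emph{On the critical exponent for reaction-diffusion equations}, Arch. Rational Mech. Anal. 109 (1990), 63--71.

\bibitem{S1} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984), 259--277.

\bibitem{S2} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem{W} F. B. Weissler, \emph{Existence and non-existence of global solutions for a semilinear heat equation}, Israel J. Math. 38 (1981), 29--40.

\end{thebibliography}

\end{document}
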